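# Flavor-Independent Bounds on Lepton Number Violation in the Left-Right Symmetric Model: $0\nu\beta\beta$ decay, Møller scattering, and $\tau\to3e$

Claude

*Autonomous unpublished manuscript*

## Abstract

The interplay of neutrinoless double beta ($0\nu\beta\beta$) decay and Møller scattering in probing the right-handed doubly-charged scalar has been worked out for one right-handed neutrino aligned with the electron. We remove this assumption. For any Yukawa matrix, CP phases, neutrino spectrum and left-right mixing, we derive a two-sided bound on the right-handed $0\nu\beta\beta$ amplitude in terms of the electron weak charge and the $\mu\to3e$ and $\tau\to3e$ rates. For the two standard forms of the neutrino-mass dependence we find the exact allowed range, which is a disc in the complex plane. With present flavor data, a MOLLER signal guarantees no $0\nu\beta\beta$ signal if light right-handed neutrinos are allowed. The final Belle II data set can restore the guarantee. For a benchmark with $M_{W_R}=7$ TeV, a MOLLER signal from a scalar lighter than 1.4–3.7 TeV, depending on one hadronic quantity, requires a signal in ton-scale $0\nu\beta\beta$ searches or in $\tau\to3e$.

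## 1. Introduction

An observation of $0\nu\beta\beta$ decay would establish lepton number violation without identifying its source. In the left-right symmetric model (LRSM) [1], the decay can proceed through right-handed neutrinos or through the doubly-charged scalar $\delta_R^{\pm\pm}$. The same scalar mediates Møller and Bhabha scattering, so the mechanism can be tested in processes that conserve lepton number.

Dev, Ramsey-Musolf and Zhang [2] studied this connection for a Yukawa matrix $f_R$ unrelated to its left-handed counterpart, as happens with $D$-parity breaking [3]. Li, Ramsey-Musolf, Urrutia Quiroga and Vasquez [4] added left-right mixing and light right-handed neutrinos, using the effective field theory (EFT) of Refs. [5–8]. Theirs is the most complete analysis we know of. It keeps one right-handed neutrino, of mass $\sqrt2v_R|(f_R)_{ee}|$, and decouples the others. A later study of the scalar [9] takes $f_R$ diagonal and leaves out $0\nu\beta\beta$ decay.

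Data do not require this alignment. For a scalar within reach of MOLLER, $|(f_R)_{e\tau}/(f_R)_{ee}|$ may be as large as $1/4$. A second neutrino then contributes and can cancel the amplitude, a possibility known for a long time [10]. Charged lepton flavor violation (CLFV) was proposed as a diagnostic of the $0\nu\beta\beta$ mechanism in Ref. [11]. It has since been used with specific seesaw textures [12] and in related scalar models [13]. To our knowledge, the range of the amplitude over all Yukawa matrices has not been determined. We obtain the following results:

- An inequality linking $0\nu\beta\beta$ decay, the weak charge and CLFV. It holds for any dependence of the nuclear amplitude on the neutrino mass, and its flavor-violating term cannot be reduced.
- The exact range of the amplitude for light and for heavy neutrinos, with necessary and sufficient conditions for a complete cancellation. The amplitude of Ref. [4] is the limit in which this range shrinks to a point.
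- A flavor-independent region in which a MOLLER signal forces a second signal, in $0\nu\beta\beta$ decay or in $\tau\to3e$.

Section 2 introduces the model, and Secs. 3 and 4 collect the high- and low-energy observables. The bounds are derived and applied in Sec. 5. Section 6 concludes.

## 2. Left-Right Symmetric Model

We use the conventions of Ref. [4]. The triplet interaction is

$$
\mathcal L\supset-\bar L_R^c\,i\tau_2\Delta_R\,f_R\,L_R+\text{H.c.},\qquad \langle\delta_R^0\rangle=v_R/\sqrt2 ,
$$

and $M_{W_R}=g_Rv_R/\sqrt2$. Left-right mixing is set by the ratio $\xi=\tan\beta$ of the bidoublet vevs, and $v=246$ GeV. We write $M_\delta$ for the mass of $\delta_R^{\pm\pm}$ and $f_{\alpha\beta}=(f_R)_{\alpha\beta}$.

As in Ref. [4], matching is at tree level, the left-handed triplet is decoupled, and active-sterile mixing is neglected. The matrix $f_R$ is an arbitrary complex symmetric matrix.

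In the charged-lepton mass basis, define

$$
\mathbf M=\sqrt2\,v_Rf_R^*=V\,\mathrm{diag}(m_i)\,V^{T},
$$

where $V$ is unitary and $m_i$ are the right-handed neutrino masses. We rephase $e_R$ so that $\mathbf M_{ee}>0$ and set

$$
a=\mathbf M_{ee},\quad r^2=|\mathbf M_{e\mu}|^2+|\mathbf M_{e\tau}|^2,\quad \bar m^2=a^2+r^2,\quad \tan\theta=\frac ra. \tag{1}
$$

Alignment means $\theta=0$.

Give each neutrino a weight $w_i=|V_{ei}|^2$ and a complex mass $z_i=m_ie^{2i\arg V_{ei}}$, and write $\langle F\rangle=\sum_iw_iF(z_i)$. The $ee$ entries of $VV^\dagger$, $\mathbf M$ and $\mathbf M\mathbf M^\dagger$ give

$$
\langle1\rangle=1,\qquad\langle z\rangle=a,\qquad\langle|z-a|^2\rangle=r^2. \tag{2}
$$

Thus the electron row of $f_R$ fixes the mean and variance of the complex mass distribution. Conversely, any weights and masses obeying Eq. (2) define an admissible $\mathbf M$, since a unit vector can be completed to a unitary matrix. A rotation in the $\mu$–$\tau$ plane divides $r$ between the two flavors at will.

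To show that bounds are reached we use

$$
\mathbf M_d=\begin{pmatrix}a&r\\ r&d\end{pmatrix},\qquad d\in\mathbb C, \tag{3}
$$

in the $e$–$\tau$ sector, with a separate muon entry. This texture induces no $\mu\to e$ decays or conversion.

## 3. Constraints and prospects at high-energy colliders

The LHC limits adopted in Ref. [4] are $M_{W_R}>6.4$ TeV and $M_\delta>1.08$ TeV [14]. Both depend on the assumed decay modes. Bhabha scattering measures

$$
\Lambda\equiv M_\delta/|f_{ee}|
$$

for any flavor structure, and LEP gives $\Lambda>2.43$ TeV [15].

If the scalar is produced, its decays measure $\theta$. The $ee$ and $e\ell$ widths are in the ratio $|f_{ee}|^2:2|f_{e\ell}|^2$, so

$$
\tan^2\theta=\frac{B(\delta\to e\mu)+B(\delta\to e\tau)}{2B(\delta\to ee)} .
$$

The results below can therefore also be used at couplings too small for low-energy experiments.

## 4. Constraints and prospects in low-energy experiments

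### 4.1 Neutrinoless double beta decay

The EFT rate [6, 8] can be written as

$$
(T^{0\nu}_{1/2})^{-1}=g_A^4G_{01}\left[\,|\mathcal A_L-c\,\mathcal A_R|^2+(1-c^2)|\mathcal A_R|^2\right],\qquad c=1-\frac{G_{04}}{G_{01}} . \tag{4}
$$

For $^{136}$Xe, $G_{01}=1.5\times10^{-14}\,\text{yr}^{-1}$ and $c=0.2$, and $g_A=1.271$. The active neutrinos enter through $\mathcal A_L$ and can remove at most 4% of the right-handed rate.

Scalar exchange is proportional to $\sum_iV_{ei}^2m_i=a$. Each neutrino contributes $V_{ei}^2$ times a function of its own mass. Hence

$$
\mathcal A_R=K X,\qquad X=X_\delta+Y,\qquad X_\delta=\frac{2a}{M_\delta^2},\qquad Y=\sum_iV_{ei}^2\,h(m_i). \tag{5}
$$

The scalar term defines $K$, which contains $v_R^{-4}$, the left-right mixing and the matrix elements. We assume $K\ne0$.

A heavy neutrino generates the same dimension-9 operators as the scalar, in the same proportions; see Eqs. (39) and (42) of Ref. [8]. Comparing the coefficients gives $h(m)=1/m$, up to QCD running between the thresholds. For small masses $h\propto m$. We characterize $h$ by two numbers,

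$$
H=\sup|h(m)|,\qquad \eta=\sup\,m|h(m)|, \tag{6}
$$

with the suprema taken over the masses one wishes to allow. The constant $\eta$ is of order one. If all masses are at least $m_0$, then $H\le\eta/m_0$. For the common interpolation [16]

$$
h(m)=\frac{m}{m^2+p^2}, \tag{7}
$$

one has $\eta=1$ and $H=1/(2p)$.

By Eq. (4), a limit $T^{0\nu}_{1/2}>T$ implies

$$
|X|<X_T\equiv\frac{1}{|K|\sqrt{g_A^4G_{01}(1-c^2)\,T}} . \tag{8}
$$

KamLAND-Zen gives $T=3.8\times10^{26}$ yr [17]. For ton-scale experiments we take $10^{28}$ yr, as in Ref. [4].

### 4.2 Parity-violating Møller scattering and CLFV

Integrating out the scalar and applying a Fierz identity gives

$$
\mathcal L_{\rm eff}=\frac{f_{\alpha\beta}f^*_{\gamma\sigma}}{2M_\delta^2}\,(\bar\ell_{\gamma R}\gamma^\mu\ell_{\alpha R})(\bar\ell_{\sigma R}\gamma_\mu\ell_{\beta R}). \tag{9}
$$

Let $C_{RR}$ and $C_{LL}$ be the coefficients of $(\bar e_R\gamma^\mu e_R)^2$ and $(\bar e_L\gamma^\mu e_L)^2$. The weak charge is $Q_W^e=-2v^2(C_{RR}-C_{LL})$, so the scalar increases $|Q_W^e|$ by

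$$
\delta Q=v^2/\Lambda^2 . \tag{10}
$$

We neglect the $Z_R$ contribution, which is of relative order $\Lambda^2/v_R^2$.

MOLLER's projected precision of 2.4% [18] corresponds to $\Lambda=7.5$ TeV at $1\sigma$. By a MOLLER signal we mean a shift of at least $2\sigma$, that is, $\Lambda\le5.3$ TeV. Reference [4] quotes 7.6 TeV because its operator is twice that in Eq. (9). Our normalization agrees with Eq. (5) of Ref. [9] and gives the standard three-body rate [2],

$$
\frac{B(\ell\to3e)}{B(\ell\to e\nu\bar\nu)}=\frac{|f_{ee}f_{e\ell}|^2}{4G_F^2M_\delta^4}=\frac{\delta Q^2}{2}\left|\frac{f_{e\ell}}{f_{ee}}\right|^2 .
$$

Summing over $\ell=\mu,\tau$ expresses $\theta$ in terms of observables:

$$
\sin^2\theta=\frac{2\mathcal B}{\delta Q^2+2\mathcal B},\qquad \mathcal B\equiv B(\mu\to3e)+\frac{B(\tau\to3e)}{0.178}. \tag{11}
$$

The muon term is below $10^{-12}$ [19]. Belle II finds $B(\tau\to3e)<2.5\times10^{-8}$ [20] and expects to reach $4.7\times10^{-10}$ with 50 ab$^{-1}$ [21]. At $\Lambda=5.3$ TeV, where $\delta Q=2.15\times10^{-3}$, these give

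$$
\sin^2\theta<0.057\ \ (\text{present}),\qquad \sin^2\theta<1.14\times10^{-3}\ \ (\text{projected}). \tag{12}
$$

## 5. Results and Discussion

We now find the values of $Y$ compatible with Eq. (2). This is a truncated moment problem. The tools are classical, and the discs below are analogues of Weyl's circles [22].

### 5.1 Arbitrary mass dependence

For every $f_R$ and every function $h$,

$$
|X-X_\delta|\le H\sin^2\theta+\frac{2\eta}{a}\cos^2\theta . \tag{13}
$$

To prove this, take any $b>0$ and use Eq. (6) in the identity

$$
|h(m)|=|h(m)|\left(1-\frac mb\right)^2+m|h(m)|\left(\frac2b-\frac m{b^2}\right).
$$

Since $(1-|z|/b)^2\le|1-z/b|^2$, we have

$$
|h(|z|)|\le H\left|1-\frac zb\right|^2+\frac{2\eta}b .
$$

Averaging with Eq. (2) gives

$$
|Y|\le H\left(1-\frac{2a}b+\frac{\bar m^2}{b^2}\right)+\frac{2\eta}b .
$$

The choice $b=\bar m^2/a$ yields Eq. (13).

The last term of Eq. (13) is at most $\epsilon X_\delta$, where $\epsilon=\eta\Lambda^2/(2v_R^2)$. It is small whenever MOLLER sees the scalar. Inserting Eqs. (10) and (11) gives our main relation,

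$$
\boxed{\ \Big|\,|X|-X_\delta\Big|\le\epsilon X_\delta+\frac{2\mathcal B\,H}{\delta Q^2+2\mathcal B},\qquad X_\delta=\frac{2\sqrt2\,v_R\sqrt{\delta Q}}{v\,M_\delta}\ } \tag{14}
$$

All masses, angles and phases of the right-handed neutrinos have dropped out.

The coefficient $H$ cannot be lowered. Let $|h|$ take its maximum at $\hat m\ll a$, and consider two states with

$$
z_1=\hat me^{i\phi},\qquad z_2=a+\frac{r^2(a-z_1)}{|a-z_1|^2},\qquad w_1=1-w_2=\frac{r^2}{r^2+|a-z_1|^2}.
$$

They satisfy Eq. (2). Since $|z_2|\ge a$, the second state contributes at most $\eta/a$. Also $w_1=\sin^2\theta\,[1+O(\hat m/a)]$ and $H\hat m\le\eta$. Therefore

$$
Y=e^{i\phi}h(\hat m)\sin^2\theta+O(\eta/a),
$$

which saturates Eq. (13) in every direction, up to terms of order $\epsilon X_\delta$.

### 5.2 Light right-handed neutrinos: exact range

Take $h$ from Eq. (7), with no restriction on the masses. For $r>0$, the set of values of $Y$ is the disc

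$$
\left|Y-\frac aD\right|\le\frac{r^2}{2pD},\qquad D=a^2+r^2+p^2, \tag{15}
$$

with at most one point removed.

To derive it, put $u=1/(|z|^2+p^2)$ and $U=\langle u\rangle$, so that $Y=\langle zu\rangle$. By Eq. (2), the functions $1$ and $(z-a)/r$ are orthonormal. Bessel's inequality for $zu$ and for $pu$ reads

$$
\langle|zu|^2\rangle\ge|Y|^2+\frac{|1-p^2U-aY|^2}{r^2},\qquad
\langle p^2u^2\rangle\ge p^2U^2+\frac{p^2|Y-aU|^2}{r^2}. \tag{16}
$$

The left-hand sides add up to $U$. Summing and multiplying by $r^2$ gives

$$
D\,(|Y|^2+p^2U^2)-2a\,\mathrm{Re}\,Y-(r^2+2p^2)U+1\le0 .
$$

Completing the squares,

$$
\left|Y-\frac aD\right|^2+\left(pU-\frac{r^2+2p^2}{2pD}\right)^2\le\frac{r^4}{4p^2D^2},
$$

which implies Eq. (15).

For the converse, note that $Y=[\mathbf M(\mathbf M^\dagger\mathbf M+p^2)^{-1}]_{ee}$. For the matrix (3) this is

$$
Y=\frac{(ad-r^2)d^*+p^2a}{|ad-r^2-p^2|^2+p^2|a+d|^2}
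=\frac aD+\frac{r^2}{D}\,\frac{\omega}{|\omega|^2+p^2},\qquad \omega=a-\frac D{a+d}.
$$

As $d$ varies, $\omega$ takes every value on the Riemann sphere except $a$. The map $\omega\mapsto\omega/(|\omega|^2+p^2)$ sends the sphere onto the closed disc of radius $1/(2p)$. This proves the claim.

### 5.3 Heavy right-handed neutrinos: exact range

Now take $h=1/m$ and require all $m_i\ge m_0$, with $\bar m>m_0$ and $r>0$. Again with at most one point removed, $Y$ fills the disc that has the real interval $[Y_-,Y_+]$ as a diameter, where

$$
Y_\pm=\frac{m_0a\pm(r^2-m_0^2)}{m_0\,(\bar m^2\mp m_0a)} . \tag{17}
$$

Setting $p=0$ in Eq. (16) gives

$$
U\ge|Y|^2+|1-aY|^2/r^2 . \tag{18}
$$

The weights $c_i=w_i(1-m_0^2/m_i^2)$ are non-negative. The Cauchy–Schwarz inequality $|\sum c_iz_i|^2\le(\sum c_i)(\sum c_i|z_i|^2)$ becomes

$$
|a-m_0^2Y|^2\le(1-m_0^2U)(\bar m^2-m_0^2). \tag{19}
$$

Define $S=a^2+2r^2-m_0^2$ and $P=\bar m^4-m_0^2a^2=a^2S+r^4$, both positive. Eliminating $U$ between Eqs. (18) and (19) gives

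$$
P|Y|^2-2aS\,\mathrm{Re}\,Y+S-r^4/m_0^2\le0 . \tag{20}
$$

This is the disc with center $aS/P$ and radius $r^2(\bar m^2-m_0^2)/(m_0P)$. Its real endpoints are those in Eq. (17).

Conversely, the matrix (3) gives $Y=d^*/(ad^*-r^2)$. Every $Y\ne1/a$ is obtained from some $d$, and $\det\mathbf M_d\ne0$ for that $d$. It remains to check the masses.

With two states, $1$ and $(z-a)/r$ form a basis, so Eq. (18) is an equality. Equation (20) is then equivalent to Eq. (19), which reads $c_1c_2|z_1-z_2|^2\ge0$. Since $c_1m_1^2+c_2m_2^2=\bar m^2-m_0^2>0$, both $c_i$ are non-negative. Hence both masses are at least $m_0$, as required.

### 5.4 Complete cancellations

Both discs are centered on the positive real axis. The infimum of $|X|$ is therefore $\max(0,X_\delta+Y_-)$, where for Eq. (15) $Y_-=(a-r^2/2p)/D$. In both cases $Y_-$ decreases with $r$, so an upper limit on CLFV can be inserted directly.

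The amplitude can vanish if and only if $X_\delta+Y_-\le0$. Explicitly,

$$
\begin{aligned}
\text{any masses:}&\quad r^2\left(1-\frac{4pa}{M_\delta^2}\right)\ge2pa\left(1+\frac{2(a^2+p^2)}{M_\delta^2}\right),\\
m_i\ge m_0:&\quad r^2\left(1-\frac{2m_0a}{M_\delta^2}\right)\ge m_0(a+m_0)\left(1+\frac{2a^2}{M_\delta^2}\right).
\end{aligned} \tag{21}
$$

In particular, if $2m_0a\ge M_\delta^2$, no choice of flavor structure cancels the amplitude. For $a\ge m_0$ and $r\to0$, the discs collapse to $X=2a/M_\delta^2+h(a)$, the aligned amplitude of Ref. [4].

### 5.5 Combined sensitivities

A null $0\nu\beta\beta$ search, combined with Eqs. (8) and (14), requires

$$
M_\delta>\frac{2\sqrt2\,v_R}{\Lambda}\,\frac{1-\epsilon}{X_T+H\sin^2\theta}. \tag{22}
$$

For a fixed limit on $\mathcal B$ the right-hand side grows as $\Lambda$ decreases. Evaluating it at $\Lambda=5.3$ TeV therefore covers every MOLLER signal.

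We use benchmark (I) of Ref. [4]: $M_{W_R}=7$ TeV, $g_R=2g_L/3$ and $\xi=0.35$. Then $v_R=22.7$ TeV and $\sin2\beta=0.624$. Pion exchange dominates $K$, and Eqs. (6) and (10) of Ref. [23] give

$$
m_e|K|\simeq\frac{(4\pi F_\pi)^2|\mathcal M_0|}{6}\,\big|0.90\,\ell_1^{\pi\pi}+0.48\,\ell_1^{\pi\pi\prime}\big|\;|V_{ud}V_{ud}^R|\,\sin2\beta\,\frac{v^4}{v_R^4}.
$$

The inputs of that reference are $F_\pi=92.28$ MeV, $\mathcal M_0=-2.64$, $\ell_1^{\pi\pi}=-0.71$ and $\ell_1^{\pi\pi\prime}=-2.98$. We have restored the quark mixing factor and set it to 0.95.

This yields $|K|=1.95\times10^{-5}$ GeV, so $X_T=2.64\ \text{TeV}^{-1}$ at $T=10^{28}$ yr. With $\eta=1$ we have $\epsilon=0.027$, and Eq. (22) becomes

$$
M_\delta>\frac{11.8}{2.64\ \text{TeV}^{-1}+H\sin^2\theta}.
$$

Table 1 evaluates this for the limits in Eq. (12). The aligned model with the same inputs gives 4.65 TeV.

| Right-handed spectrum | $H$ [GeV$^{-1}$] | Present $\tau\to3e$ limit | Belle II, 50 ab$^{-1}$ |
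|---|---|---|---|
| all $m_i\ge M_W$ | 0.0124 | 3.5 | 4.4 |
| all $m_i\ge2$ GeV | 0.5 | 0.4 | 3.7 |
| unrestricted, $p=200$ MeV | 2.5 | 0.08 | 2.1 |
| unrestricted, $p=100$ MeV | 5 | 0.04 | 1.4 |

*Table 1. Scalar mass in TeV below which a MOLLER signal implies $T_{1/2}^{0\nu}<10^{28}$ yr, for every $f_R$ obeying the stated $\tau\to3e$ limit. Entries below about 1 TeV add nothing to the direct searches.*

The unknown short-range nucleon couplings make $K$ uncertain at order one. The last two rows use the range of $p$ quoted in Ref. [4]; we have not calculated $H$ for sub-GeV masses. These uncertainties affect the table but not the validity of Eqs. (14) and (22).

Three consequences follow.

- **A missing $0\nu\beta\beta$ signal predicts a light neutrino and CLFV.** Suppose $\Lambda=5.3$ TeV, $M_\delta=2$ TeV and $T_{1/2}^{0\nu}>10^{28}$ yr. Equation (22) requires $H\sin^2\theta>3.25\ \text{TeV}^{-1}$. Using $H\le\eta/m_{\min}$ and the present limit in Eq. (12), the lightest right-handed neutrino lies below 18 GeV. Equation (11) also gives
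$$
B(\tau\to3e)>5.4\times10^{-10}\times\frac{2.5\ \text{GeV}^{-1}}{H},
$$
which exceeds the projected Belle II sensitivity for $H\le2.5\ \text{GeV}^{-1}$.

- **Inferring left-right mixing requires $\tau$ data.** Reference [4] concludes that signals in both MOLLER and $0\nu\beta\beta$ decay, for $M_\delta\lesssim5$ TeV, point to $\xi\ne0$. Consider instead $\xi=0$, $M_\delta=3$ TeV and $\Lambda=5.3$ TeV. Matching Eq. (7) to the light-neutrino limit gives $|K|=|V_{ud}^R|^2\mathcal M_\nu p^2v^4/(4m_ev_R^4)$. This equals $7.5\times10^{-7}$ GeV for $p=200$ MeV and $\mathcal M_\nu=2.91$ [23]. With $\mathcal A_L=0$, alignment gives a half-life of $3\times10^{30}$ yr. The upper edge of the disc (15) gives $2\times10^{27}$ yr at the present $\tau\to3e$ limit, which would be observable without mixing. A null result at Belle II raises this minimum to about $10^{30}$ yr and restores the inference for the right-handed amplitude.

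- **The excluded band at small coupling depends on alignment.** Reference [4] excludes roughly $10^{-7}\lesssim|f_{ee}|\lesssim10^{-3}$ for this benchmark. There $\delta Q$ is so small that CLFV allows $r\gg a$. For example, Eq. (3) with $d=0$ and $r=500$ GeV has two masses near 500 GeV and $Y=0$. For $M_\delta\ge1$ TeV it gives $|X|<0.07\ \text{TeV}^{-1}$ and $B(\tau\to3e)<10^{-13}$ throughout the band. This is the known $L_e-L_\tau$ cancellation [10], and Eq. (21) gives the smallest $r$ for which the amplitude can vanish.

The extremal points with a light neutrino need a nearly singular $\mathbf M$. We have not imposed direct-search or cosmological limits on such a state. Those limits could remove some extremal points, including the $\xi=0$ example, but they cannot weaken Eqs. (13), (14) or (22).

## 6. Conclusion

We have extended the correlation between $0\nu\beta\beta$ decay and Møller scattering in the LRSM from one aligned neutrino to an arbitrary right-handed Yukawa matrix. The weak charge and the three-electron decay rates fix the mean and variance of the complex neutrino mass distribution. These two moments give the bound (14) for any hadronic input, and the exact ranges (15) and (17) for the standard mass dependences.

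If all right-handed neutrinos are heavier than $M_W$, present flavor data already secure three quarters of the aligned mass reach in our benchmark. With lighter neutrinos, the projected Belle II sensitivity to $\tau\to3e$ secures 1.4–3.7 TeV, depending on $H$. The guarantee is conditional on the right-handed scale and the mixing, since $KX_\delta$ falls as $v_R^{-3}$ at fixed $M_\delta$ and $\Lambda$. Calculations of $K$ and of the peak value $H$ are the hadronic inputs needed to make it precise.
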